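# A short proof of the resilience theorem for the Littlewood–Offord problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandeira, Ferber and Kwan proved that, for the worst choice of nonzero coefficients, an adversary typically needs $(1+o(1))\log_3\log n$ sign changes to force a Rademacher sum to a prescribed value. For fixed $k$, they also determined the largest probability that $k$ changes suffice, up to a polylogarithmic factor. We give short proofs of these results using only Sperner's theorem and Chebyshev's inequality. The proofs also remove the polylogarithmic factor and locate the threshold within an additive constant.

## 1. Introduction

Let $a=(a_1,\dots,a_n)$ be a sequence of nonzero reals, let $\xi$ be uniform on $\{-1,1\}^n$, and put $X=\sum_i a_i\xi_i$. A *flip* changes the sign of one coordinate of $\xi$. The *resilience* $R_x=R_x(\xi)$ is the least number of flips needed to make $X=x$, with $R_x=\infty$ if this is impossible. For integers $k\ge0$, define

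$$
p_k(n)=\max_{a,x}\Pr[R_x\le k],\qquad \delta_k=n^{-1/(2\cdot 3^k)}.
$$

Logarithms without a subscript are to base 2.

### Known results

Erdős [3], sharpening a result of Littlewood and Offord [5], showed that $p_0(n)=\Theta(n^{-1/2})$. The three main results of Bandeira, Ferber and Kwan [2, Theorems 1.7–1.9] are as follows.

**Theorem BFK.**

- **(A)** For each fixed $\varepsilon>0$, with probability $1-o(1)$ we have $R_x\ge(1-\varepsilon)\log_3\log n$, uniformly in $a$ and $x$.
- **(B)** There is a choice of $a=a(n)$ such that, for each fixed $\varepsilon>0$, with probability $1-o(1)$ we have $R_0\le(1+\varepsilon)\log_3\log n$.
- **(C)** We have $p_1(n)=\Theta(n^{-1/6})$, and $p_k(n)=\delta_k\log^{O(1)}n$ for each fixed $k\ge2$.

To my knowledge, these are the best previous bounds and [2] contains their only previous proofs. A construction of Janson and Spencer, sketched in [2, Section 5], gives a version of (B) with $\log_2\log n$ in place of $\log_3\log n$. Later work treats resilience for the rank of random matrices [4] and for polynomials of higher degree [1].

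### What is new

We prove all of Theorem BFK by one induction and one construction. They give the following stronger statements.

**Theorem 1.** For all $n\ge1$ and $k\ge0$, we have $p_k(n)\le(k+1)^2\delta_k$.

**Theorem 2.** For all sufficiently large $n$, the following hold.

- **(a)** For every $k\ge0$, we have $p_k(n)\ge\delta_k/100$.
- **(b)** For every integer $r$ with $4\le r\le\frac12\log n$, there is $a\in(0,\infty)^n$ with
$$
\Pr[R_0>\log_3\log n+r+1]\le 65\cdot2^{-r}.
$$

*Deduction of Theorem BFK.* For $k\le(1-\varepsilon)\log_3\log n$, Theorem 1 gives
$$p_k(n)\le(k+1)^2\,2^{-(\log n)^\varepsilon/2}=o(1),$$
which is (A). Theorem 2(b) with $r=\lceil\sqrt{\log\log n}\,\rceil$ gives (B). Theorems 1 and 2(a) give $p_k(n)=\Theta(\delta_k)$ for every fixed $k$, which implies (C). ∎

The estimate $p_k(n)=\Theta(\delta_k)$ answers the first open question in [2, Section 5], on removing the polylogarithmic factor. Section 4, which is not needed for Theorem BFK, replaces $(k+1)^2$ by $10$. This gives a negative answer to the question in [2] of whether the threshold is sharp.

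### Comparison with the original proof

**Upper bounds on $p_k$.** The idea of separating large from small coefficients and recursing on $k$ comes from [2]. There, the cut is found by extracting a dyadic subsequence, treating the case of many scales separately, and locating a scale at which the Berry–Esseen theorem applies. The result is a $k$-term recurrence with logarithmic losses and a varying number of variables. The sharp bound for $k=1$ needs a separate argument, using the Sárközy–Szemerédi theorem [7].

We cut at the $m$-th largest coefficient, with $m$ depending only on $n$ and $k$. Erdős's antichain argument then applies at exactly the scale required, and we obtain a one-step recurrence.

**Constructions.** From [2] we take the ideas of planting a Rohrbach-type additive basis [6] with small sum of squares, repeating its elements, and appending powers of two. Multiplicities that grow as the coefficients shrink also appear in the Janson–Spencer construction.

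The paper [2] analyses three sequences. The one for (B) combines two additive bases of different orders. The two for (C) both need the Berry–Esseen theorem, and one also needs local binomial estimates. Our new step is to choose the target at random modulo 1. This makes the required correction independent of the signs, so one construction serves all three purposes and no limit theorem is needed.

## 2. Proof of Theorem 1

Permuting the coefficients or changing their signs does not affect the distribution of $R_x$. So assume that
$$a_1\ge a_2\ge\dots\ge a_n>0.$$

We use Sperner's theorem [8]: a family of subsets of $\{1,\dots,m\}$, none containing another, has at most $\binom m{\lfloor m/2\rfloor}$ members. We also use the standard bound $\binom m{\lfloor m/2\rfloor}\le 2^m/\sqrt m$.

**Lemma 3** (Erdős [3])**.** If $1\le m\le n$ and $J$ is a half-open interval of length $2a_m$, then $\Pr[X\in J]\le m^{-1/2}$.

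*Proof.* Condition on $\xi_{m+1},\dots,\xi_n$. Changing one or more of $\xi_1,\dots,\xi_m$ from $-1$ to $+1$ increases $X$ by at least $2a_m$. Hence, among the sets $\{i\le m:\xi_i=1\}$ for which $X\in J$, none contains another. Apply Sperner's theorem. ∎

*Proof of Theorem 1.* Fix $x$ and write $P_k=\Pr[R_x\le k]$. We use induction on $k$. Lemma 3 with $m=n$ gives $P_0\le\delta_0$.

Let $k\ge1$ and $1\le m\le n$. Suppose that some set of at most $k$ flips makes $X=x$. There are two cases.

- *Some flipped coordinate $i$ has $i<m$.* Then flipping only coordinate $i$ of $\xi$ gives a vector with $R_x\le k-1$. For each fixed $i$ this vector is uniform, so this event has probability $P_{k-1}$.
- *Every flipped coordinate $i$ has $i\ge m$.* Then $|X-x|\le2ka_m$. This range is covered by $2k+1$ half-open intervals of length $2a_m$, to each of which Lemma 3 applies.

The union bound gives

$$
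P_k\le(m-1)P_{k-1}+\frac{2k+1}{\sqrt m}.
$$

Take $m=\lceil\delta_k^{-2}\rceil$, which is at most $n$. Since $\delta_{k-1}=\delta_k^3$, the induction hypothesis yields

$$
P_k\le\delta_k^{-2}\cdot k^2\delta_k^3+(2k+1)\delta_k=(k+1)^2\delta_k. \qquad ∎
$$

## 3. Proof of Theorem 2

We build a sum of small variance whose fractional part can be removed with one flip per digit.

**Lemma 4.** Let $n$ be sufficiently large. Let $k$ and $r$ be integers with $0\le k\le\log_3\log n$ and $1\le r\le\log n$, and put $t=\lceil n^{1/3^k}\rceil$. Then there are $a\in(0,\infty)^n$ and $\theta\in[0,1)$ such that:

1. $\operatorname{Var}X\le2rt$;
2. with probability at least $1-2^{-r}$, some set of at most $k$ flips changes $X$ to $\theta+\lfloor X-\theta\rfloor$.

*Proof.* **The coefficients.** Define radices $b_j$ and place values $u_j$ by

$$
u_0=1,\qquad b_j=2t^{3^{j-1}},\qquad u_j=u_{j-1}/b_j\qquad(1\le j\le k),
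$$

so that $u_j^2=4^{-j}t^{1-3^j}$. For each $1\le j\le k$ and each integer $1\le d<b_j$, take $r+j$ copies of $du_j/2$.

Since $n^{1/3^k}\ge2$, we have $t\le n^{2/3^k}$, and so $b_j\le2n^{2/3}$. We have therefore taken at most $2k(r+k)n^{2/3}$ coefficients, which is less than $n$ for large $n$. Add copies of $u_k/2$ until there are exactly $n$.

**The variance.** We have $du_j<u_{j-1}$ and $b_ju_{j-1}^2=8t\cdot4^{-j}$. Also $nu_k^2\le t$, because $n\le t^{3^k}$. Hence

$$
\sum_i a_i^2
\le\sum_{j=1}^k(r+j)\frac{b_ju_{j-1}^2}{4}+\frac{nu_k^2}{4}
\le 2t\Big(\frac r3+\frac49\Big)+\frac t4
\le2rt.
$$

**The flips.** Every $2a_i$ is a multiple of $u_k$, so all values of $X$ lie in a single coset $\Lambda$ of $u_k\mathbb Z$. Note that $1/u_k$ is an integer. Choose $\theta$ uniformly from $\Lambda\cap[0,1)$, independently of $\xi$, and let $y$ be the fractional part of $X-\theta$. For every fixed $\xi$, the variable $y$ is uniform on $u_k\mathbb Z\cap[0,1)$. Thus *$y$ is independent of $\xi$*.

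Condition on $y$, and write its mixed-radix expansion

$$
y=d_1u_1+\dots+d_ku_k,\qquad d_j\in\{0,1,\dots,b_j-1\}.
$$

The signs are still independent and uniform. So, except with probability at most $\sum_{j\ge1}2^{-(r+j)}=2^{-r}$, for every $j$ with $d_j\ne0$ some copy of $d_ju_j/2$ has sign $+1$. Flip one such copy for each of these $j$. This takes at most $k$ flips and changes $X$ to $X-y=\theta+\lfloor X-\theta\rfloor$.

The failure probability is thus at most $2^{-r}$ on average over $\theta$. It is therefore at most $2^{-r}$ for some fixed $\theta$. ∎

We shall use twice that $t\le8$ when $k=\lfloor\log_3\log n\rfloor$. This holds because then $3^k>\frac13\log n$.

*Proof of Theorem 2(a).* Put $K=\lfloor\log_3\log n\rfloor$, and first suppose that $k\le K$. Apply Lemma 4 with $r=1$. Chebyshev's inequality gives $\Pr[|X|\ge3\sqrt t\,]\le2/9$. So, with probability at least $\frac12-\frac29>\frac14$, at most $k$ flips take $X$ into the set

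$$
(\theta+\mathbb Z)\cap\big(-3\sqrt t-1,\ 3\sqrt t\,\big).
$$

This set has at most $6\sqrt t+2\le8\sqrt t$ elements. One of them, say $x$, therefore satisfies

$$
\Pr[R_x\le k]\ge\frac1{32\sqrt t}.
$$

As $t\le2\delta_k^{-2}$, this is at least $\delta_k/100$. For $k>K$, the same estimate applied at $K$ gives

$$
p_k(n)\ge p_K(n)\ge\frac1{32\sqrt8}>\frac1{100}\ge\frac{\delta_k}{100}. \qquad ∎
$$

*Proof of Theorem 2(b).* Let $n'=n-r-1$, so that $r\le\log n'$ for large $n$. Apply Lemma 4 with $n'$ in place of $n$ and $k=\lfloor\log_3\log n'\rfloor$. This gives an offset $\theta$ and a sum $X'$ with variance at most $16r$. Append the $r+1$ coefficients

$$
\theta+\tfrac12\qquad\text{and}\qquad\tfrac12,\ 1,\ 2,\ \dots,\ 2^{r-2}.
$$

By binary expansion, the signed sums of the last $r$ coefficients are exactly the elements of $\frac12+\mathbb Z$ with absolute value less than $2^{r-1}$.

By Lemma 4 and Chebyshev's inequality, except with probability

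$$
2^{-r}+\frac{16r}{4^{r-2}}\le65\cdot2^{-r},
$$

we have $|X'|<2^{r-2}$ and can change $X'$ to $\theta+\lfloor X'-\theta\rfloor$ with at most $k$ flips. Do so, and give the appended coefficient $\theta+\frac12$ the sign $-1$. The first $n'+1$ terms now sum to $\lfloor X'-\theta\rfloor-\frac12$. This number lies in $\frac12+\mathbb Z$ and has absolute value less than $2^{r-2}+\frac52<2^{r-1}$. We can therefore cancel it by resetting the last $r$ signs. In total we have used at most $k+r+1$ flips. ∎

This completes the proof of Theorem BFK.

## 4. A supplement: the order of $p_k(n)$ for every $k$

Using a separate cutoff for each flip removes the factor $(k+1)^2$ from Theorem 1.

**Theorem 5.** For all $n\ge1$ and $k\ge0$, we have $p_k(n)\le10\delta_k$. Hence, for all sufficiently large $n$ and all $k\ge0$,

$$
\tfrac1{100}\,n^{-1/(2\cdot3^k)}\le p_k(n)\le10\,n^{-1/(2\cdot3^k)}.
$$

*Proof.* The lower bound is Theorem 2(a). For the upper bound, keep the notation of Section 2 and use induction on $k$. The case $k=0$ follows from Lemma 3. Let $k\ge1$ and $\delta=\delta_k$. We may assume $\delta<1/10$, since otherwise the bound is trivial.

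For $1\le j\le k$, put $m_j=\lceil\delta^{-2j}/4\rceil$. Then $1\le m_j\le n$, because $\delta^{-2j}=n^{j/3^k}\le n$. Suppose that flipping coordinates $i_1<\dots<i_\ell$, with $\ell\le k$, makes $X=x$. Again there are two cases.

- *Some $j$ has $i_j<m_j$.* Then flipping some $j$-element subset of $\{1,\dots,m_j-1\}$ gives a vector with $R_x\le k-j$.
- *Every $j\le\ell$ has $i_j\ge m_j$.* Then $|X-x|\le2\sum_{j=1}^ka_{m_j}$. This range is covered by laying end to end three half-open intervals of length $2a_{m_j}$ for each $j$.

We have $\delta_{k-j}=\delta^{3^j}$, and the binomial theorem gives $3^j\ge1+2j+4\binom j2=1+2j^2$. So Lemma 3 and the induction hypothesis yield

$$
\begin{aligned}
P_k&\le\sum_{j=1}^k\Big((m_j-1)^jP_{k-j}+\frac3{\sqrt{m_j}}\Big)\\
&\le\sum_{j=1}^k\Big(10\cdot4^{-j}\delta^{3^j-2j^2}+6\delta^j\Big)
\le\frac{10\delta}3+\frac{6\delta}{1-\delta}\le10\delta. \qquad ∎
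\end{aligned}
$$

**Corollary 6.** Let $k=k(n)\ge0$ be an integer, and write $k=\log_3\log n+\lambda(n)$. Then $p_k(n)\to0$ if and only if $\lambda(n)\to-\infty$. If $\lambda(n)\to+\infty$, then $p_k(n)\to1$.

*Proof.* Since $\delta_k=2^{-3^{-\lambda}/2}$, the first statement follows from Theorem 5. The second follows from Theorem 2(b), with $r\to\infty$ slowly enough that $r+1\le\lambda$ and $r\le\frac12\log n$. ∎

Bandeira, Ferber and Kwan [2, Section 5] asked whether there are $k=k(n)$ and a fixed integer $c$ with $p_k(n)\to0$ but $p_{k+c}(n)\to1$. There are not: by Corollary 6, $p_k(n)\to0$ implies $p_{k+c}(n)\to0$.
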